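\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\uU}{\mathcal{U}}
\newcommand{\scal}[2]{\langle #1, #2 \rangle}

\begin{document}

\title{Hankel matrices and exact inversion of\\ truncated signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a procedure that recovers a piecewise linear path exactly from finitely many of its iterated integrals, with a number of arithmetic operations polynomial in the number $m$ of pieces. It uses $6m$ levels of the signature in the worst case, and only $O(\log m)$ levels for generic paths and for random walks. Both orders are optimal. We also show that almost every word of length $m$ is determined by the counts of its subsequences of length $O(\log m)$.
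\end{abstract}

\section{Introduction}

Let $V=\RR^d$ with $d\ge2$, and let $\gamma:[0,T]\to V$ be continuous and of bounded variation. The \textit{signature} of $\gamma$ over $[s,t]$ is the tensor series
\begin{align*}
X_{s,t}=\sum_{l\ge0}\ \int_{s<t_1<\dots<t_l<t}d\gamma_{t_1}\otimes\dots\otimes d\gamma_{t_l}.
\end{align*}
Its $l$-th term is called level $l$, and we write $X=X_{0,T}$. Chen's identity states that $X_{r,s}X_{s,t}=X_{r,t}$. In particular, the piecewise linear path $\gamma=v_1*\dots*v_m$, whose pieces are the vectors $v_1,\dots,v_m$, has signature
\begin{align*}
X=e^{v_1}e^{v_2}\cdots e^{v_m}.
\end{align*}
We call this path \textit{reduced} if its pieces are non-zero and no two consecutive ones are parallel. Merging parallel neighbours and deleting zero pieces makes any piecewise linear path reduced, and does not change $X$.

By theorems of Chen \cite{Che58} and of Hambly and Lyons \cite{HL10}, the signature determines the path up to translation, parametrization and tree-like excursions. The inversion problem is to compute the path. Piecewise linear paths are its central case, since data streams are represented by them. Lyons and Xu \cite{LX17} reconstructed such paths one piece at a time, from the limit as $\lambda\to\infty$ of the hyperbolic development of $\lambda\gamma$. Every round of their method uses the whole infinite signature. The reconstructions for wider classes of paths in \cite{LX18,Gen17,CL19} also reach the path only in a limit, as does the recent recovery of length in \cite{Med26}.

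In practice one has finitely many levels, and level $k$ has $d^k$ entries. One therefore wants to know how few levels allow exact recovery, and at what computational cost. Am\'endola, Friz and Sturmfels \cite[Conjectures 6.10 and 6.12]{AFS19} predict that a generic piecewise linear or polynomial path is determined once the parameter count allows it, which happens at about $\log_d m$ levels. Pfeffer, Seigal and Sturmfels \cite{PSS19} proved that three levels determine $m\le d$ linearly independent pieces, and Schmitz \cite{Sch25} gave an efficient exact algorithm in that setting. When there are many more pieces than dimensions, the methods we know of either solve the polynomial equations by general elimination \cite{AFS19,RS26} or use numerical optimization \cite{PSS19,RSP23}. Neither comes with a polynomial bound for exact recovery.

In this article we solve the exact problem by linear algebra. Our main result is the following.

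\begin{thm}\label{th:main}
There is an explicit procedure, using only field operations and tests for zero, which returns the pieces of a reduced path with at most $m$ pieces in each of the following cases.
\begin{enumerate}
\item For every such path, from the first $6m$ levels of the signature. With probability one, polynomially many (in $m$ and $d$) randomly chosen iterated integrals of these levels, and polynomially many operations, are enough.
\item For $(v_1,\dots,v_m)$ outside a proper algebraic subset of $V^m$, from the first
\begin{align*}
2\log_d m+O(\log\log m)
\end{align*}
levels, in $O(m^4\log^3m)$ operations for fixed $d$.
\item With probability tending to one, from the first $O(\log m)$ levels, if the path is the reduction of an $m$-step simple random walk on $\mathbb{Z}^d$, or of the graph of any $m$-step random walk with non-degenerate i.i.d.\ steps.
\end{enumerate}
\end{thm}

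The three parts are made precise in Theorems \ref{th:all}, \ref{th:generic} and \ref{th:random}. No method can use fewer than $m$ levels in the first part, or fewer than $\log_dm$ in the second.

For time series one can even drop the assumption that the unknown path is piecewise linear. We show in Theorem \ref{th:graphs} that $O(\log m)$ levels single out a generic or random piecewise linear graph among \textit{all} graphs of bounded variation. We also obtain logarithmic bounds for random words (Theorem \ref{th:words}) and for generic polynomial paths (Theorem \ref{th:polynomial}).

The idea is that a path with $m$ pieces has about $d^j$ iterated integrals up to level $j$, but as functions of time they span a space of dimension at most $mj+1$. So they satisfy linear relations once $j$ is a little larger than $\log_dm$. We find these relations as the kernel of a Hankel matrix of signature coefficients. Their linear terms give the direction of the first piece, and a second linear system leads to its length.

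The strategy of removing one piece at a time with Chen's identity is that of \cite{LX17}. Hankel matrices of non-commutative series go back to Fliess \cite{Fli74}. Reading the equations of a support from the kernel of a moment matrix is the idea of Prony's method (see also \cite{CF96}), and Section \ref{sec:words} follows the usual argument for tensor decompositions with independent factors \cite{LRA93}.

Our results concern exact data, and we make no claim about sensitivity to noise. The number of levels in the second part is about twice the threshold predicted in \cite{AFS19}.

\begin{flushleft}
\textbf{Notation and assumptions}
\end{flushleft}
Paths start at the origin. Unless stated otherwise, piece $i$ is traversed at constant speed during $[i-1,i]$. The \textit{tails} of $v_1*\dots*v_m$ are the paths $v_i*\dots*v_m$ for $1\le i\le m$. We write $\tT_j=\bigoplus_{l\le j}V^{\otimes l}$ for the truncated tensor algebra, $\tT_j^*$ for its dual, and $e_c$, $e_c^*$ for the standard bases of $V$, $V^*$. For a \textit{product tensor} $z=\alpha_1\otimes\dots\otimes\alpha_l$ with $\alpha_i\in V^*$, the number $\scal{z}{X}$ is the single iterated integral $\int d\alpha_1(\gamma)\cdots d\alpha_l(\gamma)$. A property is \textit{generic} if it holds outside a proper algebraic subset of the parameter space.

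\begin{flushleft}
\textbf{Organization of the article}
\end{flushleft}
Section 2 treats monotone lattice paths, where the argument is shortest; nothing later depends on it. Section 3 describes the procedure and gives conditions under which it is correct. Section 4 verifies these conditions in the three cases of Theorem \ref{th:main}. Section 5 treats graphs and polynomial paths.

\section{Monotone lattice paths}\label{sec:words}

A word $x=x_1\cdots x_m$ in the letters $e_1,\dots,e_d$ defines a lattice path with signature $e^{x_1}\cdots e^{x_m}$. Let $\binom{x}{u}$ be the number of occurrences of the word $u$ as a subsequence of $x$. It is the coefficient of $u$ in $(1+x_1)\cdots(1+x_m)$. The substitution $e_c\mapsto \exp(e_c)-1$ is an automorphism of $\tT_k$ which takes this product to the signature. So knowing the first $k$ levels is the same as knowing $\binom xu$ for $|u|\le k$.

Recovering $x$ from these counts is known as the $k$-deck problem. To recover every word, $k=O(\sqrt m)$ is enough \cite{KR97}, and $k\ge\exp(c\sqrt{\log m})$ is necessary \cite{DS03}. Typical words need far less.

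\begin{thm}\label{th:words}
Let $x$ be a uniformly random word of length $m$, and let $j\ge1$. With probability at least $1-2m^2d^{-j}$, no other word has the same signature up to level $2j+1$, and $x$ can be read off by solving $dm$ linear systems.
\end{thm}

\begin{proof}
In $\tT_j$, let $P_i=\prod_{l<i}(1+x_l)$ and $S_i=\prod_{l>i}(1+x_l)$, for $1\le i\le m$. We first bound the probability that $P_i$ lies in the span of $P_1,\dots,P_{i-1}$. For $i\le j+1$ this is impossible, since $P_i$ has larger degree than its predecessors. For $i>j+1$, multiply on the left by $P_{i-j}^{-1}$ and project to level $j$. This kills $P_{i-j},\dots,P_{i-1}$ and sends $P_i$ to the word $x_{i-j}\cdots x_{i-1}$. The images of $P_1,\dots,P_{i-j-1}$ are independent of this word, and their span contains fewer than $m$ of the $d^j$ words. So the probability is at most $md^{-j}$.

The same argument applies to the $S_i$ in reverse order. Hence, with probability at least $1-2m^2d^{-j}$, both families are linearly independent. Assume that they are.

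For each letter $c$, the matrix $H^c$ with entries $\binom{x}{ucw}$, $|u|,|w|\le j$, is known from the data. Splitting each occurrence at its letter $c$ gives
\begin{align*}
H^c=\sum_{i:\,x_i=c}P_iS_i^{T}.
\end{align*}
Its column space is the span of those $P_i$ for which $x_i=c$. So $x_i$ is the only letter $c$ such that $P_i$ lies in the column space of $H^c$. Starting from $P_1=1$, we obtain in turn $x_1,P_2,x_2$, and so on.

Any word $y$ with the same data has length $m$ and the same matrices $H^c$. Since $\sum_cH^c$ has rank $m$, both families of $y$ are linearly independent too. The same steps therefore return $y$, and $y=x$.
\end{proof}

Thus $(4+o(1))\log_dm$ levels determine almost every word. The counts up to length $k$ take at most $(m+1)^{kd^{k+1}}$ values, so $(1-o(1))\log_dm$ levels are necessary.

\section{The first linear piece}

\subsection{The Hankel form of the signature}

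For $u,w\in\tT_j^*$, consider the functions of time
\begin{align*}
L_u(t)=\scal{u}{X_{0,t}},\qquad R_w(t)=\scal{w}{X_{t,T}},
\end{align*}
and let $\aA_j=\{L_u:u\in\tT_j^*\}$. The \textit{Hankel form} of $X$ is the $V$-valued bilinear form
\begin{align*}
H(u,w)=\sum_{c=1}^d\scal{u\otimes e_c^*\otimes w}{X}\,e_c.
\end{align*}

\begin{lem}\label{le:basic}
Let $\gamma$ be a path of bounded variation.
\begin{enumerate}
\item We have $H(u,w)=\int_0^TL_uR_w\,d\gamma$.
\item We have $\aA_i\aA_j\subset\aA_{i+j}$, and $L_{u\otimes\alpha}(t)=\int_0^tL_u\,d\alpha(\gamma)$ for $\alpha\in V^*$.
\item We have $\aA_j=\{R_w:w\in\tT_j^*\}$. The space $\aA_j$ of a subpath, or of the reversed path, is obtained from that of $\gamma$ by restricting, or reversing, time.
\item Suppose $\gamma$ has $m$ non-zero linear pieces. Then the restriction of $\aA_j$ to any piece is the space of all polynomials of degree at most $j$, and $\dim\aA_j\le mj+1$.
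\end{enumerate}
\end{lem}

\begin{proof}
The first statement is Fubini's theorem. The second is the shuffle identity together with the definition of the signature.

For the third, the coordinates of $X_{0,t}^{-1}$ are those of $X_{0,t}$, up to signs and reversal of words. Also, multiplication by a fixed signature, on either side, is a linear bijection of $\tT_j$. Now use $X_{t,T}=X_{0,t}^{-1}X$ and $X_{s,t}=X_{0,s}^{-1}X_{0,t}$, and note that the running signature of the reversed path is $X_{t,T}^{-1}$.

Finally, on piece $i$ we have $X_{0,i-1+s}=X_{0,i-1}e^{sv_i}$. So the elements of $\aA_j$ are continuous, and polynomial of degree at most $j$ on each piece. Polynomials in $\alpha(\gamma_t)$, with $\alpha(v_i)\neq0$, give all such polynomials on piece $i$.
\end{proof}

\begin{defn}\label{def:admissible}
Let $n\ge j+1$. A reduced path is $(j,n)$-admissible if the following hold.
\begin{enumerate}
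\item[(A)] Some $b\in\aA_j$ has $b(0)=1$ and vanishes on every piece but the first.
\item[(B)] If $f\in\aA_{j+1}$ and $\int fh\,d\gamma=0$ for all $h\in\aA_n$, then $f=0$.
\item[(C)] If $f\in\aA_j$ and $\int fh\,d\gamma=0$ for all $h\in\aA_n$ which vanish on the first piece, then $f$ vanishes on every piece but the first.
\end{enumerate}
\end{defn}

\subsection{Recovering the direction and the length}

When $j$ and $n$ are large we do not want to use all rows and columns of $H$. We therefore fix finite families $U_l$ of product tensors of length $l$, for $0\le l\le n$, with $U_0=\{1\}$ and $U_1=\{e_1^*,\dots,e_d^*\}$. We call them \textit{tests}, and write $\uU_l$ for the span of $U_0,\dots,U_l$.

The tests are \textit{complete} for $\gamma$ if, for each $l$, the span of $U_l$ has the same image as $(V^*)^{\otimes l}$ under $u\mapsto L_u$, and also under $w\mapsto R_w$. Taking all words of length $l$ as $U_l$ always gives complete tests.

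The \textit{data} are the numbers $\scal zX$, where $z$ runs over the final segments of the tensors $u\otimes e_c^*\otimes w$, with $u$ a test of length at most $j+1$ and $w$ any test. They belong to the first $j+n+2$ levels. For $v\in V$ we have
\begin{equation}\label{eq:update}
\scal{\alpha_1\otimes\dots\otimes\alpha_l}{e^{-v}X}=\sum_{p=0}^l\frac{(-1)^p}{p!}\alpha_1(v)\cdots\alpha_p(v)\,\scal{\alpha_{p+1}\otimes\dots\otimes\alpha_l}{X},
\end{equation}
so the data of $X$ give the data of $e^{-v}X$.

\medskip
\noindent\textbf{The procedure.} As long as $H$ is non-zero on $\uU_{j+1}\times\uU_n$, repeat the following round.
\begin{enumerate}
\item Compute $K=\{u\in\uU_{j+1}:H(u,w)=0\text{ for all }w\in\uU_n\}$. Choose a non-zero $\theta\in V$ which is annihilated by the level one component of every element of $K$.
\item For $w\in\uU_n$, let $Q_w$ be the polynomial $Q_w(s)=\scal{w}{e^{-s\theta}X}$. Choose $u\in\uU_j$ with constant term $1$ such that $H(u,w)=0$ whenever $Q_w=0$. Put $B(s)=\scal{u}{e^{s\theta}}$.
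\item For each test $w$, write $H(u,w)=h_w\theta$. Compute the monic greatest common divisor of the polynomials
\begin{align*}
p_w(z)=\int_0^zB(s)Q_w(s)\,ds-h_w.
\end{align*}
It has the form $(z-\tau)^r$. Read $\tau$ from its coefficient of $z^{r-1}$.
\item Output $\tau\theta$, and replace $X$ by $e^{-\tau\theta}X$.
\end{enumerate}

\begin{thm}\label{th:procedure}
Let $\gamma=v_1*\dots*v_m$ be reduced. Suppose that each tail of $\gamma$ is $(j,n)$-admissible, and that the tests are complete for each tail. Then every step above can be carried out, and the procedure outputs $v_1,\dots,v_m$ and stops.
\end{thm}

\begin{proof}
By Lemma \ref{le:basic} and completeness, both $L$ and $R$ map $\uU_l$ onto $\aA_l$. Condition (B) with $f=1$ shows that $H\ne0$ while a piece remains, and $H=0$ once $X=1$. So it suffices to show that the first round outputs $v_1$.

\medskip\noindent\textit{Step 1.} By (B), $K$ consists of the $u\in\uU_{j+1}$ with $L_u=0$. If such a $u$ has level one component $\alpha$, then $\alpha(v_1)=L_u'(0)=0$.

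Conversely, suppose $\alpha(v_1)=0$, and write the function in (A) as $b=L_{\hat u}$. On every piece, one of $b$ and $d\alpha(\gamma)$ vanishes, so $L_{\hat u\otimes\alpha}=0$. Since $b(0)=1$, the level one component of $\hat u\otimes\alpha$ is $\alpha$. By completeness, we can replace each higher component by a combination of tests of the same length without changing the function. This gives an element of $K$ with level one component $\alpha$.

So these components form exactly the annihilator of $v_1$. Hence $\theta$ exists, and $v_1=\tau\theta$ for some $\tau\ne0$.

\medskip\noindent\textit{Step 2.} For $t\in[0,1]$ we have $R_w(t)=Q_w(\tau t)$. Hence the functions $R_w$ with $Q_w=0$ are exactly the elements of $\aA_n$ which vanish on the first piece. By (A), the linear system for $u$ has a solution. By (C), for every solution, $L_u$ vanishes on every piece but the first.

\medskip\noindent\textit{Step 3.} On the first piece, $L_u(t)=B(\tau t)$. Therefore
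\begin{align*}
H(u,w)=\theta\int_0^\tau B(s)Q_w(s)\,ds,\qquad p_w(z)=\int_\tau^zB(s)Q_w(s)\,ds.
\end{align*}
So $\tau$ is a common root of the $p_w$. Suppose that $z\in\mathbb C$ is another one. The $Q_w$ span all polynomials of degree at most $n$, so the polynomial $\tilde B(\sigma)=B(\tau+\sigma(z-\tau))$ satisfies $\int_0^1\tilde BQ\,d\sigma=0$ for every complex polynomial $Q$ of degree at most $n$. Taking $Q$ to be the conjugate of $\tilde B$ gives $B=0$, which contradicts $B(0)=1$. So the greatest common divisor is a positive power of $z-\tau$, and the round outputs $\tau\theta=v_1$.
\end{proof}

\begin{eg}
Let $\gamma=(l_1e_1)*(l_2e_2)$, with coordinates $(x,y)$. Here $b=1-x/l_1$, and the relation used in Step 1 is $y-l_1^{-1}\int x\,dy=0$. Its linear term $y$ shows that the first piece is horizontal. With $j=1$ and $\theta=e_1$, Step 2 returns $B(s)=1-s/l_1$, and the greatest common divisor in Step 3 is $(z-l_1)^2$.
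\end{eg}

\section{Inversion for piecewise linear paths}

We will deduce admissibility from the existence of iterated integrals which distinguish each piece from its past and from its future.

\begin{defn}
A reduced path is $j$-separated if, for each piece $i$, there are $a_i,b_i\in\aA_j$ such that $a_i$ vanishes on all earlier pieces, $b_i$ vanishes on all later pieces, and $a_i(i)=b_i(i-1)=1$.
\end{defn}

For given $j$, let $W_i\subset\tT_j$ be the span of the truncations of $X_{0,t}$, $0\le t\le i$. By Lemma \ref{le:basic}, $\dim W_i\le ij+1$. The function $a_i$ exists as soon as
\begin{equation}\label{eq:new}
X_{0,i}\notin W_{i-1},
\end{equation}
and the functions $b_i$ are the functions $a_i$ of the reversed path.

\begin{lem}\label{le:separated}
Every tail of a $j$-separated path is $(j,3j+1)$-admissible. If moreover $a_i\ge0$ on piece $i$ for all $i$, then every tail is $(j,2j+1)$-admissible.
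\end{lem}

\begin{proof}
The hypotheses pass to tails by restriction, so we consider the path itself. Condition (A) holds with $b=b_1$. Given a non-zero $f\in\aA_{j+1}$, let $i$ be the last piece on which $f$ is not identically zero. Take $h=fa_i^2$, or $h=fa_i$ in the second case. Then $fh$ vanishes off piece $i$, and on that piece it is a non-negative, non-zero polynomial. So $\int fh\,d\gamma\ne0$, which proves (B). If $i\ge2$ then $h$ vanishes on the first piece, which proves (C).
\end{proof}

\subsection{Arbitrary paths}

We detect corners by antisymmetrizing adjacent tensor factors. Linear relations of this kind for signatures of paths with few pieces are studied systematically in \cite{LP26}.

\begin{lem}\label{le:corners}
For each $r\ge0$ there are linear maps $\Pi_0$ on $\tT_{2r+2}$ and $\Pi$ on $\tT_{3r+2}$ such that, for all $w_0,\dots,w_{r+1}\in V$,
\begin{align*}
\Pi_0(e^{w_0}\cdots e^{w_{r+1}})&=\omega:=(w_0\wedge w_1)\otimes\dots\otimes(w_r\wedge w_{r+1}),\\
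\Pi(e^{w_0}\cdots e^{w_{r+1}})&=\omega\otimes(1,w_1)\otimes\dots\otimes(1,w_r),
\end{align*}
where $(1,w)\in\RR\oplus V$. In particular, both maps vanish on products of at most $r+1$ exponentials.
\end{lem}

\begin{proof}
Fix $S\subset\{1,\dots,r\}$ and consider level $2r+2+|S|$. Divide its positions, from left to right, into adjacent pairs numbered $0,\dots,r$, with one single position between pairs $l-1$ and $l$ for each $l\in S$. Apply $a\otimes b\mapsto a\wedge b$ to every pair.

The product of exponentials is the sum of the terms $w_0^{\otimes k_0}\otimes\dots\otimes w_{r+1}^{\otimes k_{r+1}}/\prod_l k_l!$. Such a term survives only if the index of $w$ increases inside each of the $r+1$ pairs. This forces pair $l$ to be $w_l\otimes w_{l+1}$, and the single position $l$ to carry $w_l$. The result is therefore $\omega\otimes\bigotimes_{l\in S}w_l$ times a positive constant depending only on $r$ and $S$. Divide by this constant. Then $S=\emptyset$ gives $\Pi_0$, and the direct sum over all $S$ gives $\Pi$. For the last statement, take $w_{r+1}=0$.
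\end{proof}

\begin{prop}\label{pr:all}
A reduced path with at most $m$ pieces is $(2m-2)$-separated, with $a_i\ge0$ on piece $i$.
\end{prop}

\begin{proof}
Take $a_1=1$. For $i\ge2$, apply $\Pi_0$ with $r=i-2$. It kills $X_{0,t}$ for $t\le i-1$, and for $s\in[0,1]$ it sends $X_{0,i-1+s}$ to $s\bigotimes_{l<i}(v_l\wedge v_{l+1})$. This tensor product is non-zero since the path is reduced. Composing with a linear form gives $a_i\in\aA_{2i-2}$ with $a_i(i-1+s)=s$. Reversing the path gives the $b_i$.
\end{proof}

\begin{thm}\label{th:all}
Let $j=2m-2$ and $n=4m-3$. With all words as tests, the procedure recovers every reduced path with at most $m$ pieces from the first $6m-3$ levels of its signature.

Suppose instead that, for $2\le l\le n$, the family $U_l$ consists of $ml+1$ product tensors whose factors are independent standard Gaussian covectors. Then each such path is recovered with probability one, and both the number of iterated integrals used and the number of operations are polynomial in $m$ and $d$.
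\end{thm}

\begin{proof}
The first statement follows from Proposition \ref{pr:all}, Lemma \ref{le:separated} and Theorem \ref{th:procedure}.

For the second, fix a tail and a length $l$. The map $u\mapsto L_u$ on $(V^*)^{\otimes l}$ has rank at most $ml+1$. Product tensors span $(V^*)^{\otimes l}$, and a non-zero polynomial vanishes only on a null set. So a Gaussian product tensor almost surely avoids any given proper subspace. Hence each new test enlarges the span of the functions $L_u$, until the whole image is reached. The same holds for $R$. There are finitely many tails and lengths, so the tests are almost surely complete for every tail.

There are $O(m^3+d)$ tests, and hence $O(dm(m^3+d)^2)$ data. Each of the at most $m$ rounds consists of Gaussian elimination on matrices of polynomial size, Euclid's algorithm in degree $O(m)$, and the update \eqref{eq:update}.
\end{proof}

\begin{rmk}
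The coordinates of the covectors may also be drawn uniformly from $\{1,\dots,N\}$. By the Schwartz--Zippel lemma, the failure probability is then $O(m^5/N)$. In each round the data are iterated integrals of a tail of $\gamma$, so there is no growth of denominators from round to round. For rational pieces the procedure thus takes polynomially many bit operations.
\end{rmk}

\begin{rmk}
At least $m$ levels are necessary. Let $t_i=\sin^2(\pi i/2m)$, and let $x$ have slope $(-1)^i$ on $[t_{i-1},t_i]$ for $1\le i\le m$. These are Uhrig's switching times \cite{Uhr07}. Yang and Liu \cite{YL08} proved that every iterated integral of $(t,x)$ of level less than $m$ which contains $dx$ an odd number of times is zero. So the two paths $(t,\pm x)$ have the same signature up to level $m-1$.
\end{rmk}

\subsection{Generic paths}

Let $j_m$ be the least positive integer $j$ such that
\begin{equation}\label{eq:jm}
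d+d^2+\dots+d^j>(m-1)j.
\end{equation}
For fixed $d$ we have $j_m=\log_dm+\log_d\log m+O(1)$. We will use repeatedly that a matrix with polynomial entries has constant rank outside a proper algebraic set.

\begin{prop}\label{pr:generic}
A generic path with $m$ pieces is $j_m$-separated.
\end{prop}

\begin{proof}
Let $j=j_m$. By reversal, it suffices to prove that \eqref{eq:new} holds generically for each $i\le m$. This condition compares the ranks of two matrices whose entries are polynomials in $v_1,\dots,v_i$ with rational coefficients. So if it is not generic, it fails for every $i$-tuple whose coordinates are algebraically independent over $\mathbb Q$. Assume this, and take vectors $v_1,v_2,\dots$ with algebraically independent coordinates.

Replacing $v_i$ by $sv_i$ gives $X_{0,i-1}e^{sv_i}\in W_{i-1}$ for all non-zero rational $s$, and hence for all real $s$. Thus $W_i=W_{i-1}$. Apply the same argument to $(v_{l-i+1},\dots,v_l)$ and multiply on the left by $X_{0,l-i}$. This gives $W_l=W_{l-1}$ for every $l\ge i$. In particular,
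\begin{align*}
X_{0,i-1}\,e^{v_i}\cdots e^{v_{i+j-1}}\in W_{i-1}.
\end{align*}
Now keep $v_1,\dots,v_{i-1}$ fixed. The allowed values of $v_i,\dots,v_{i+j-1}$ are dense, so this inclusion holds for all of their values. But products of $j$ exponentials span $\tT_j$, as one sees by differentiating at zero. Hence $W_{i-1}=\tT_j$. Since $\dim W_{i-1}\le(m-1)j+1$, this contradicts \eqref{eq:jm}.
\end{proof}

Lemma \ref{le:separated} now gives inversion from $4j_m+3$ levels. A positivity argument halves this number.

\begin{thm}\label{th:generic}
With $j=j_m$, $n=j_m+1$ and all words as tests, the procedure recovers a generic path with $m$ pieces from the first $2j_m+3$ levels of its signature. For fixed $d$ it takes $O(m^4\log^3m)$ operations.
\end{thm}

\begin{proof}
We show that each tail is generically $(j,j+1)$-admissible. Condition (A) follows from Proposition \ref{pr:generic}. The proofs of (B) and (C) work for any number of pieces, so we give them for the whole path.

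For (B), consider two linear maps on $\tT_{j+1}^*$. The first sends $u$ to the coefficients of $L_u$ on all the pieces. The second sends $u$ to the vectors $H(u,w)$, for all words $w$ of length at most $j+1$. The kernel of the first lies in that of the second, and (B) says that their ranks are equal. Both matrices are polynomial in $(v_1,\dots,v_m)$. On the open set where every $v_i$ has positive first coordinate, (B) holds, as we see by taking $h=f$. So the generic ranks are equal.

For (C), let $\alpha(x)=v_1^{(1)}x^{(2)}-v_1^{(2)}x^{(1)}$. For $u'\in\tT_j^*$, the function $h=\alpha(\gamma)L_{u'}$ lies in $\aA_{j+1}$ and vanishes on the first piece. So it suffices to show that the bilinear form
\begin{align*}
(u,u')\mapsto\int L_uL_{u'}\,\alpha(\gamma)\,d\alpha(\gamma)
\end{align*}
on $\tT_j^*$ has the same kernel as the map which restricts $L_u$ to pieces $2,\dots,m$. Again one kernel contains the other, and both matrices are polynomial. On the non-empty open set where $\alpha(v_i)>0$ for all $i\ge2$, the measure $\alpha(\gamma)\,d\alpha(\gamma)$ has positive density after the first piece. The kernels agree there, and hence they agree generically.

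Finally, there are $D=\dim\tT_{j+1}=O(m\log m)$ tests, and each of the $m$ rounds takes $O(D^3)$ operations.
\end{proof}

\begin{cor}\label{co:unique}
A generic path with $m$ pieces is the only path with at most $m$ pieces which has its signature up to level $2j_m+3$.
\end{cor}

\begin{proof}
Shorter paths are points of $V^m$ with some zero pieces. The truncated signature is a polynomial map on $V^m$, and it is injective outside a proper algebraic set $Z$. The image of $Z$ is semialgebraic of dimension less than $md$. By injectivity, so is the set of points outside $Z$ which are mapped into it.
\end{proof}

Conversely, if the first $k$ levels are injective on an open subset of $V^m$, then $md\le d+\dots+d^k$, and so $k\ge\log_dm$.

\begin{question}
Can a generic path be recovered in polynomial time from $(1+o(1))\log_dm$ levels?
\end{question}

\subsection{Random paths}

Lattice paths and equally spaced time series lie in proper algebraic subsets of $V^m$, so Theorem \ref{th:generic} need not apply to them. We now show that a little randomness in each piece is enough.

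Let $v_1*\dots*v_M$ be a random reduced path, where $M$ may be random. Put $\xi_i=v_i$ for $i<M$, and $\xi_i=\dagger$, a symbol outside $V$, for $i\ge M$. Let $\frac12\le\kappa<1$. We call the path \textit{$\kappa$-diffuse} if, for every $i$, almost surely
\begin{equation}\label{eq:diffuse}
\sup_{v\in V}\PP(\xi_i=v\mid\xi_1,\dots,\xi_{i-1})\le\kappa,
\end{equation}
and the same holds for the reversed path.

\begin{eg}
Given its length, the reduction of a simple random walk on $\mathbb Z^d$ is a uniform non-backtracking path. Each new piece is equally likely to point in any of at least $2d-2$ directions. So, given its length, the path is $\frac12$-diffuse.

Next, take the graph of a random walk in $\RR^{d-1}$ whose i.i.d.\ steps have no atom larger than $q<1$. Its pieces are the runs of equal steps. Consider a prescribed run of a step value which has probability $p$. Given the past, the next run uses this value with probability at most $p/(1-q)$, and it then ends at the prescribed place with probability at most $1-p$. The smaller of these two numbers is at most $1/(2-q)$. So the graph is $\frac1{2-q}$-diffuse. In both examples the same argument applies to the reversed path.
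\end{eg}

\begin{lem}\label{le:small}
If $\xi_1,\dots,\xi_r$ satisfy \eqref{eq:diffuse}, then for every subspace $Y\subset(\RR\oplus V)^{\otimes r}$,
\begin{align*}
\PP\big(\xi_1,\dots,\xi_r\in V\text{ and }(1,\xi_1)\otimes\dots\otimes(1,\xi_r)\in Y\big)\le\kappa^r\dim Y.
\end{align*}
\end{lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $D=\dim Y$, let $D_v$ be the dimension of $\{y:(1,v)\otimes y\in Y\}$, and put $D_\dagger=0$. By conditioning on $\xi_1$, it suffices to show that $\mathbb E D_{\xi_1}\le\kappa D$. This is clear if all $D_v\le D/2$. Otherwise, fix $v$ with $D_v>D/2$. For $v'\ne v$, the vectors $(1,v)$ and $(1,v')$ are independent, so $D_{v'}\le D-D_v<D_v$. Hence
\begin{align*}
\mathbb ED_{\xi_1}\le\kappa D_v+(1-\kappa)(D-D_v)\le\kappa D.
\end{align*}
This completes the induction.
\end{proof}

\begin{thm}\label{th:random}
Let $\gamma$ be a $\kappa$-diffuse path with at most $m$ pieces, and let $r\ge1$. With probability at least $1-6m^2(r+1)\kappa^r$, the path is $(3r+2)$-separated. In that case the procedure recovers it from the first $12r+11$ levels of its signature.
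\end{thm}

\begin{proof}
Let $j=3r+2$, and let $E_i$ be the event that $i\le M$ and $X_{0,i}\in W_{i-1}$. For $i\le r+2$, the function $a_i$ always exists by the proof of Proposition \ref{pr:all}. For larger $i$, put $p=i-r-2$ and condition on $\xi_1,\dots,\xi_{p+1}$. We may assume that these lie in $V$, since otherwise $E_i$ does not occur.

The space $Z=\Pi(X_{0,p}^{-1}W_p)$ is now fixed, and $\dim Z\le mj+1$. By Lemma \ref{le:corners}, $\Pi$ kills $X_{p,t}$ for $p\le t\le i-1$. So on $E_i$ we have
\begin{align*}
\Pi X_{p,i}=\omega\otimes(1,\xi_{p+2})\otimes\dots\otimes(1,\xi_{i-1})\in Z,
\end{align*}
and $\omega\ne0$ because the path is reduced.

Let $Y$ be the span of all $y$ such that $\omega'\otimes y\in Z$ for some $\omega'\ne0$. Linearly independent such $y$ give linearly independent elements of $Z$, so $\dim Y\le\dim Z$. Lemma \ref{le:small} now gives $\PP(E_i)\le(mj+1)\kappa^r$. Summing over $i$, for the path and for its reversal, proves the first statement. The second follows from Lemma \ref{le:separated} and Theorem \ref{th:procedure}, with $n=3j+1$.
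\end{proof}

The choice $r=\lceil3\log m/\log(1/\kappa)\rceil$ completes the proof of Theorem \ref{th:main}.

\section{Graphs and polynomial paths}

\subsection{Uniqueness among all graphs}

No truncated signature determines a path among all paths, since one can append a loop whose signature is trivial up to any given level. Among \textit{graphs}, that is, paths $t\mapsto(t,x_t)$ with $x$ continuous and of bounded variation, the situation is different.

\begin{thm}\label{th:graphs}
Let $\gamma$ be a $j$-separated piecewise linear graph, with $j\ge1$. If a graph $\tilde\gamma$ has the same signature as $\gamma$ up to level $8j+1$, then $\tilde\gamma=\gamma$.
\end{thm}

By Proposition \ref{pr:generic} and Theorem \ref{th:random}, this is $O(\log m)$ levels for generic graphs with $m$ pieces and, with high probability, for graphs of random walks.

\begin{proof}
Parametrize both paths by their first coordinate. By level one, they are defined on the same interval $[0,T]$. For a polynomial expression $f$ in the running iterated integrals of $\gamma$, let $\tilde f$ be the same expression for $\tilde\gamma$. Suppose $f$ has total level at most $4j$ and vanishes identically. By the shuffle identity, $\int\tilde f^2dt=\int f^2dt=0$, and so $\tilde f=0$.

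Fix a piece $i$, on which $x_t=\ell(t)$ with $\ell$ affine, and let $c=a_ib_i$. Then $c$ vanishes off this piece. On the piece it equals a non-zero polynomial $p(t)$ of degree at most $2j$. Hence $c\,(c-p)=0$ and $c\,(x-\ell)=0$ on $[0,T]$, and therefore
\begin{align*}
\tilde c\,(\tilde c-p)=0,\qquad\tilde c\,(\tilde x-\ell)=0.
\end{align*}
The zeros of $p$ cut $[0,T]$ into at most $2j+1$ intervals. By continuity, on each of them each of $c,\tilde c$ is identically $0$ or identically $p$. So $\tilde c-c$ does not change sign within any of them, and there is a non-zero polynomial $q$ of degree at most $2j$ with $q\,(\tilde c-c)\ge0$ on $[0,T]$. The signatures agree up to level $4j+1$, so $\int q\,(\tilde c-c)\,dt=0$. Thus $\tilde c=c$.

It follows that $\tilde x=\ell$ on piece $i$ away from the zeros of $p$, and by continuity on the whole piece.
\end{proof}

\subsection{Polynomial paths}

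Lyons and Xu \cite{LX17} also recover all derivatives of a smooth path at an end point from its full signature. For generic polynomial paths, one linear relation for each coordinate contains all of them.

\begin{thm}\label{th:polynomial}
Suppose $2^{j+1}>mj+2$. A generic path $\gamma_t=c_1t+\dots+c_mt^m$, $t\in[0,1]$, is the only path of this form with its signature up to level $2j+1$.
\end{thm}

Here $2j+1$ can be taken to be $2\log_2m+O(\log\log m)$.

\begin{proof}
First let $d=2$. Call $u\in\tT_j^*$ a relation if $L_u=0$. As in the proof of (B) in Theorem \ref{th:generic}, the relations of a generic path are the left kernel of $H$ on $\tT_j^*\times\tT_j^*$, because this holds on the open set where $\dot\gamma^{(1)}>0$. So they are known from the data.

We claim that a generic path has a relation with non-zero level one component. For any path of the given form, $\aA_j$ consists of polynomials of degree at most $mj$. Since $\dim\tT_j>mj+1$, there is a non-zero relation. Choose one of least degree. Its constant term is $L_u(0)=0$, so we can write it as $u=u_1\otimes e_1^*+u_2\otimes e_2^*$. By minimality, $L_{u_1}$ and $L_{u_2}$ are not both zero.

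The functional $\scal{u}{X_{0,s}\,\cdot\,}$ is a relation for the shifted path $t\mapsto\gamma_{s+t}-\gamma_s$. Its level one component is $(L_{u_1}(s),L_{u_2}(s))$, which is non-zero for all small $s>0$. So the paths with the claimed property are dense. The property compares the ranks of two polynomial matrices, so it is generic.

Now write a generic path near the origin as $y=\phi_1x+\phi_2x^2+\cdots$. Take a relation with level one component $\alpha\neq0$. Since $\alpha(c_1)=0$ and $c_1^{(1)}\ne0$, we have $\alpha(e_2)\ne0$. In an iterated integral of level at least two, the coefficient of $x^l$ depends only on $\phi_1,\dots,\phi_{l-1}$. So the relation determines $\phi_1,\phi_2,\dots$ recursively.

For general $d$, apply this to the planar paths $(\gamma^{(1)},\gamma^{(c)})$. We conclude that the data determine the germ of the curve at the origin, and hence the complex algebraic curve $C=\gamma(\mathbb C)$. For a generic path, $c_1\neq0$ and each of $\gamma_0,\gamma_1$ has a single preimage in $\mathbb C$. So $\gamma:\mathbb C\to C$ is finite and birational, that is, it is the normalization of $C$. Two generic paths with the same data therefore differ by an affine change of $t$. This change fixes $0$ and $1$, so the paths are equal. The argument of Corollary \ref{co:unique} then excludes non-generic competitors.
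\end{proof}

\end{document}
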